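\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\textsf{LOCAL}\xspace}
\newcommand{\CONGEST}{\textsf{CONGEST}\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\assoc}{\mathsf{assoc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bpost}{\mathcal{B}_{\mathsf{post}}}
\renewcommand{\phi}{\varphi}

\title{A Simpler Proof of the Distributed Lov\'asz Local Lemma\\ under Bandwidth Limitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

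\begin{document}
\maketitle

\begin{abstract}
Halld\'orsson, Maus, and Peltonen showed that two classes of Lov\'asz Local Lemma (LLL) instances, disjoint variable set LLLs and binary LLLs with low risk, can be solved in $\poly\log\log n$ rounds even with small messages. The core of their proof solves each shattered component through a sequence of auxiliary LLLs, running $\Theta(\log n)$ copies of a resampling algorithm on each.

We prove both theorems with no auxiliary LLLs and no resampling algorithm. The shattered components already satisfy a union bound, and a cluster can preserve it by drawing $O(\log n)$ random assignments and keeping the best one. The shorter proof also relaxes the \CONGEST criterion from $p<d^{-\Theta(\log\log n)}$ to $p\le 1/\poly\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Lov\'asz Local Lemma (LLL)~\cite{EL75} says that unlikely bad events can all be avoided at once if each depends on few others. Finding such an outcome is a basic task of distributed computing: every locally checkable labeling problem with a sublogarithmic algorithm reduces to it~\cite{CP19}. Resampling algorithms solve it in logarithmic time~\cite{MT10,CPS17}, and $\Omega(\log\log n)$ rounds are necessary~\cite{BFH16}. For small messages, Halld\'orsson, Maus, and Peltonen~\cite{HMP24} obtained $\poly\log\log n$ rounds on two broad classes of instances. Their theorems underlie fast algorithms for coloring sparse and triangle-free graphs~\cite{HMP24} and for $\Delta$-coloring~\cite{HM24}.

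\begin{tcolorbox}
We give a simpler proof of both LLL theorems of~\cite{HMP24}, under weaker hypotheses. Our \CONGEST algorithm calls no LLL algorithm as a subroutine.
\end{tcolorbox}

\paragraph{Distributed Lov\'asz Local Lemma (LLL).}
An instance consists of independent random variables and bad events over them. Each event has probability at most $p$ and shares variables with at most $d$ others. Events and variables are spread over a network, which must find values that avoid every event. The relation that an algorithm needs between $p$ and the other parameters is its \emph{criterion}.

\paragraph{\LOCAL and \CONGEST model.}
The network is a graph $G$ with $n$ nodes, degrees at most $\Delta$, and unique $O(\log n)$-bit IDs. In every synchronous round, neighbors exchange one message. Messages are unbounded in \LOCAL and have $O(\log n)$ bits in \CONGEST. In \CONGEST a node may be unable to learn even the values on which its own event depends. An instance is therefore accessed through a few primitives, and it is called \emph{simulatable} if these are fast.

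\subsection{Our Contributions: Simpler LLL solvers}

Both solvers of~\cite{HMP24} begin with a short \emph{pre-shattering} step, which leaves unsolved components of size $\poly\log n$. The difficulty is the \emph{post-shattering} phase in \CONGEST, which must finish each component with failure probability $1/\poly(n)$.

The proof in~\cite{HMP24} goes through the $\Theta(\log\log n)$ colors of a network decomposition. For each color it builds an auxiliary LLL, which forbids any conditional probability from growing by a factor $d^2$. It simulates $\Theta(\log n)$ executions of the Chung--Pettie--Su algorithm~\cite{CPS17} on that LLL, including their repeated elections of events to resample, and then selects a successful execution. Losing $d^2$ per color requires $p<d^{-\Theta(\log\log n)}$.

\begin{tcolorbox}
We replace this construction by one sampling step per color, analyzed by Markov's inequality (formal statement in Lemma~\ref{lem:completion}).
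\end{tcolorbox}

\paragraph{Our approach in a nutshell.}
A component has $O(d^3\log n)$ events, which is far fewer than $1/p$. So we need not protect each event separately, and it is enough to control one \emph{sum} over the component. Each cluster samples its variables $O(\log n)$ times and keeps the sample that contributes least to the sum. This loses a factor $4$ per color, or $\log^2 n$ in total.

The resulting criterion is $p\le1/\poly\log n$, which is polynomial in $d$ when $d=\log^{\Omega(1)}n$. We also dispense with the parallel min-aggregation primitive that~\cite{HMP24} assumes for its elections.

The definitions and the two pre-shattering steps are those of~\cite{HMP24}. Our \LOCAL algorithm is also theirs, and only its analysis is shorter: a single shattering lemma serves both classes and both models. We use no lemma of~\cite{HMP24}. We cite two earlier results that are black boxes there as well: a network decomposition (Theorem~\ref{thm:nd}) and, for \LOCAL only, the deterministic LLL algorithm (Theorem~\ref{thm:det}).

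\subsection{Further Related Work}

Controlling a sum of conditional probabilities is the method of conditional expectations of Erd\H{o}s and Selfridge~\cite{ES73}. Ghaffari, Harris, and Kuhn~\cite{GHK18} apply it over a network decomposition in \LOCAL. Its \CONGEST versions fix a short seed bit by bit~\cite{CHPS17,HKM20} or, for LLLs of very low degree, collect a cluster at its leader~\cite{MU21}. Neither is directly available for events that are accessed only through primitives. Selecting among $O(\log n)$ parallel trials in a cluster appears in Ghaffari~\cite{Gha19}, and for LLLs in~\cite{HMN22,HMP24}. Our contribution is to combine these two ideas, applying the selection directly to the sum, so that no local lemma is needed after shattering.

Shattering goes back to Beck~\cite{Bec91} and Alon~\cite{Alo91}, and in distributed computing to~\cite{BEPS16,FG17}. Lemma~\ref{lem:shatter} is the usual tree-counting argument. We base it on a bound for separated sets, as advocated in~\cite{GHMN26}.

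Flin, Ghaffari, Halld\'orsson, Maus, and Nolin~\cite{FGHMN26} recently solved every LLL with $pd^{1000}<1$ in $\poly\log\log n$ rounds of \LOCAL. Their theorem gives neither the \CONGEST results of~\cite{HMP24} nor its \LOCAL exponent $14$.

\paragraph{Notation.}
Logarithms have base $2$, and $n$ is sufficiently large. \emph{W.h.p.} means with probability at least $1-n^{-\gamma}$, for any constant $\gamma$ fixed in advance.

\subsection{Outline of the rest of the paper}

Section~\ref{sec:def} fixes the setting, and Section~\ref{sec:overview} states the theorems and a completion lemma. Sections~\ref{sec:risk} and~\ref{sec:disjoint} reduce the theorems to that lemma, and Section~\ref{sec:post} proves it.

\section{Distributed Lov\'asz Local Lemma (Definitions)}\label{sec:def}

\subsection{Constructive Distributed Lov\'asz Local Lemma}

An instance has a set $\cV$ of independent random variables and a set $\cB$ of at most $\poly(n)$ bad events. An event $\cE$ is determined by its variables $\vbl(\cE)$. The \emph{dependency graph} $H$ on $\cB$ joins events that share a variable, and $d\ge2$ bounds its degree. A \emph{solution} is an assignment that avoids all bad events.

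Every event and every variable has a \emph{host} in $G$. The host of a variable can sample it and must output its value. The \emph{load} $l$ bounds the number of events and variables at one host. The \emph{locality} $\nu\ge1$ bounds the distance between the host of an event and the host of any of its variables. The nodes know $n$ and the bounds $p,d,l,\nu,\Delta$.

\paragraph{(Partial) Assignments.}
A partial assignment $\psi$ may leave variables \emph{unset}, and to \emph{retract} a variable is to unset it. We write $\Pr(\cE\mid\psi)$ for the probability of $\cE$ when the unset variables are sampled and the others keep their values.

\subsection{Simulatable Distributed Lov\'asz Local Lemma (CONGEST)}

\begin{definition}[simulatable]
An instance is \emph{simulatable} if each operation below takes $\poly\log\log n$ rounds of \CONGEST, for all events in parallel.
\begin{enumerate}
\item \textbf{Test.} Each event learns whether it holds under a given assignment. This includes the events $\assoc(\cE)$ and $\cE_1$ of Definitions~\ref{def:risk} and~\ref{def:disjoint}.
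\item \textbf{One-bit aggregation.} If every event holds a bit, each variable learns the minimum over its events. The same is possible from variables to events.
\item \textbf{Evaluate.} Suppose that the events and variables have $O(\log\log n)$-bit IDs, unique within distance $4\nu$ in $G$. Suppose also that each variable knows its entries in partial assignments $\rho,\psi_1,\dots,\psi_k$, where $k=O(\log n)$. Then, for a globally known $\alpha$, each event $\cE$ learns for every $j$ whether $\Pr(\cE\mid\psi_j)\le\alpha\Pr(\cE\mid\rho)$.
\end{enumerate}
\end{definition}

These are the first three of the four primitives of~\cite{HMP24}. As there, Evaluate is run on a post-shattering subinstance, namely a set of events with all their variables, and only these need short IDs.

\section{Technical Overview \& Technical Contributions}\label{sec:overview}

Throughout, $\nu$ is constant and $d\le\poly\log n$. Our hypotheses for the two models are as follows.
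\begin{itemize}
\item[(L)] $p\le d^{-10}$.
\item[(C)] The instance is simulatable, $l,\Delta\le\poly\log n$, and $p\le\big(d^{10}\,l\,\Delta^{6\nu+1}\log^4n\big)^{-1}$.
\end{itemize}
In \LOCAL, \cite{HMP24} assumes $p<d^{-14}$. In \CONGEST it assumes simulatability and, for constants $c,c_l\ge1$,
\[
l\le d^{c_l},\qquad \Delta\le\log^c n,\qquad p<d^{-(a+c_l)-(4c+12c\nu)\log\log n}.
\]
Here $a=2$ for disjoint variable sets and $a=4$ for low risk, and $c$ is also written $c_\Delta$ there.

\begin{observation}\label{obs:criteria}
The hypotheses of~\cite{HMP24} imply \textup{(L)} and \textup{(C)}, respectively, even with $d^{14}$ in place of $d^{10}$.
\end{observation}
\begin{proof}
Only (C) needs an argument. Let $L=\log\log n$. Since $\log n\le d^L$, we have
\[
d^{14}\,l\,\Delta^{6\nu+1}\log^4n\le d^{14+c_l+(6c\nu+c+4)L}\le d^{c_l+(4c+12c\nu)L}<1/p.
\]
The middle step uses $(6c\nu+3c-4)L\ge5L\ge14$.
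\end{proof}

Hence the next two theorems contain the two LLL theorems of~\cite{HMP24}.

\subsection{Disjoint Variable Set LLLs}

Here each event has two independent chances to be avoided (Definition~\ref{def:disjoint}). Pre-shattering uses the first chance and post-shattering the second.

\begin{theorem}\label{thm:disjoint}
A disjoint variable set LLL with probability bound $p$, constant locality, and $d\le\poly\log n$ can be solved w.h.p.\ in $\poly\log\log n$ rounds, in \LOCAL under \textup{(L)} and in \CONGEST under \textup{(C)}.
\end{theorem}

\subsection{Binary LLLs with low risk}

Here all variables are sampled and some are then retracted. The \emph{risk} bounds the conditional probabilities that the retractions can create (Definition~\ref{def:risk}).

\begin{theorem}\label{thm:risk}
A binary LLL with risk $p$, constant locality, and $d\le\poly\log n$ can be solved w.h.p.\ in $\poly\log\log n$ rounds, in \LOCAL under \textup{(L)} and in \CONGEST under \textup{(C)}.
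\end{theorem}

\subsection{Post-shattering}

Both pre-shattering steps produce the same kind of object.

\begin{definition}[residue]
A \emph{residue} consists of a random partial assignment $\rho$, a random set $\cF\subseteq\cB$ of \emph{failed} events, and a random set $\Bpost\subseteq\cB$ of \emph{live} events, with three properties.
\begin{itemize}
\item[(R1)] $\Pr(I\subseteq\cF)\le p^{|I|}$ for every independent set $I$ of $H$.
\item[(R2)] Every live event is within distance $2$ in $H$ of a failed event.
\item[(R3)] Every live event $\cE$ has $\Pr(\cE\mid\rho)\le p$. All other events are avoided by every completion of $\rho$.
\end{itemize}
Hosts know the entries of $\rho$ for their variables and know which of their events are live.
\end{definition}

\begin{lemma}[completion]\label{lem:completion}
Given a residue, a solution can be found w.h.p.\ in $\poly\log\log n$ rounds, in \LOCAL under \textup{(L)} and in \CONGEST under \textup{(C)}. The probability is over both the residue and the algorithm.
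\end{lemma}

\section{Binary LLLs with low Risk}\label{sec:risk}

In this section every variable is \textsf{black} or \textsf{white}. A partial assignment \emph{respects} an event $\cA$ if it arises by retractions from a full assignment that avoids $\cA$ and, among the variables of $\cA$, either every white one or no black one is retracted.

\begin{definition}[risk]\label{def:risk}
A binary LLL has \emph{risk} $p$ if every $\cE\in\cB$ comes with an event $\assoc(\cE)\supseteq\cE$ such that $\Pr(\assoc(\cE))\le p$, and $\Pr(\cE\mid\psi)\le p$ whenever $\psi$ respects $\assoc(\cE)$.
\end{definition}

We count the variables of $\assoc(\cE)$ among those of $\cE$.\footnote{One may instead let $d$ bound the degree of a dependency graph with separate vertices for $\cE$ and $\assoc(\cE)$. These two are adjacent unless $\cE$ is empty, and empty events can be discarded. Merging the pairs gives degree at most $2d-2\le d^{1.4}$, for which Observation~\ref{obs:criteria} leaves room.}

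\paragraph{Algorithm~\cite{HMP24}:}
\begin{itemize}
\item \textbf{Initial sampling.} Sample all variables. An event $\cE$ fails if $\assoc(\cE)$ holds.
\item \textbf{Retraction I.} Retract the variables of all failed events.
\item \textbf{Retraction II.} Every event that lost a variable in Retraction I retracts its white variables.
\end{itemize}
Let $\rho$ be the result. An event is live if it has an unset variable.

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
These steps take $O(\nu)$ rounds in \LOCAL, and one Test and four one-bit aggregations in \CONGEST. By Lemma~\ref{lem:completion} it suffices to show that they produce a residue.

The events of an independent set have disjoint variable sets, so they fail independently. This gives (R1). Every unset variable belongs to a failed event or to a neighbor of one, which gives (R2).

For (R3), a failed event $\cE$ loses all its variables, so it is live and $\Pr(\cE\mid\rho)=\Pr(\cE)\le p$. Now suppose that $\cE$ did not fail. If it lost a variable in Retraction I, all its white variables are retracted. Otherwise none of its black variables is retracted. In both cases $\rho$ respects $\assoc(\cE)$, so $\Pr(\cE\mid\rho)\le p$. If $\cE$ is not live, all its variables are set, and this bound means that it is avoided.
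\end{proof}

\section{Disjoint Variable Set LLLs}\label{sec:disjoint}

\begin{definition}\label{def:disjoint}
In a \emph{disjoint variable set LLL} with probability bound $p$, the variables are partitioned into $\cV_1$ and $\cV_2$. Every bad event has the form $\cE=\cE_1\cap\cE_2$, where $\cE_i$ is determined by $\vbl(\cE)\cap\cV_i$ and $\Pr(\cE_i)\le p$.
\end{definition}

\paragraph{Algorithm~\cite{HMP24}:}
Obtain $\rho$ by sampling $\cV_1$ and leaving $\cV_2$ unset. An event $\cE$ is both failed and live if $\cE_1$ holds, and neither otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
This takes $O(\nu)$ rounds in \LOCAL and one Test in \CONGEST. Property (R1) holds as before, and (R2) is immediate. A live event has $\Pr(\cE\mid\rho)=\Pr(\cE_2)\le p$. Any other event is avoided because $\cE_1$ is. So (R3) holds, and Lemma~\ref{lem:completion} applies.
\end{proof}

\section{Efficient Post-shattering}\label{sec:post}

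It remains to prove Lemma~\ref{lem:completion}.

\subsection{Shattering}

\begin{lemma}\label{lem:shatter}
There is a bound $M=O(d^3\log n)$ with the following property. Let $\Gamma$ be a fixed graph on $\cB$ with degrees at most $D$, where $D\ge1$ and $p\,d^9D\le1$. Then w.h.p.\ every component of $\Gamma[\Bpost]$ has at most $M$ events.
\end{lemma}
\begin{proof}
A ball of radius $3$ in $H$ has at most $1+d+d(d-1)+d(d-1)^2\le d^3$ events. Let $\Gamma'$ join two events if an edge of $\Gamma$ joins their balls. Its degrees are at most $d^6D$.

Let $I$ be a maximal independent set of $H[\cF]$. By (R2), we can map every live event to a member of $I$ within distance $3$ in $H$. A component of $\Gamma[\Bpost]$ with more than $d^3t$ events maps onto a $\Gamma'$-connected set of more than $t$ events. In that case $\cF$ contains a set of exactly $t$ events that is connected in $\Gamma'$ and independent in $H$.

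There are at most $|\cB|\,4^t(d^6D)^t$ connected $t$-sets in $\Gamma'$: choose one of at most $4^t$ rooted ordered trees, and embed it from the root outward. By (R1), the probability of such a large component is at most
\[
|\cB|\,(4d^6Dp)^t\le|\cB|\,(4/d^3)^t\le|\cB|\,2^{-t}.
\]
Take a sufficiently large $t=\Theta(\log n)$ and $M=d^3t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:completion} in \LOCAL]
Apply Lemma~\ref{lem:shatter} with $\Gamma=H$ and $D=d$. By (R3), the live events conditioned on $\rho$ form an LLL with parameters $p$ and $d$. W.h.p.\ its components have at most $M=\poly\log n$ events. Theorem~\ref{thm:det} solves them in parallel in $\poly\log\log n$ rounds of $H$, each simulated by $O(\nu)$ rounds of $G$. Variables that remain unset take arbitrary values.
\end{proof}

\subsection{Network Decomposition}

We use the following result of Maus and Uitto, which builds on~\cite{RG20,GGR21}.

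\begin{theorem}[{\cite[Lemma 3.3 and Theorem 3.6]{MU21}}]\label{thm:nd}
Let $r$ be a constant and let $1\le\lambda\le\log N$ be an integer. Consider a graph with at most $N$ nodes, unique $b$-bit IDs for some $b\le N$, and $b$-bit messages. In $N^{2/\lambda}\poly\log N$ rounds, a deterministic algorithm partitions the nodes into clusters and colors the clusters with $1,\dots,\lambda$ so that:
\begin{itemize}
\item clusters of the same color are at distance more than $r$;
\item each cluster is contained in its own rooted Steiner tree, of depth $O(N^{1/\lambda}\log^3N)$;
\item each edge lies in $O(\log N)$ trees of each color, and its endpoints know these trees' IDs and orientations.
\end{itemize}
\end{theorem}

We take $\lambda=\lfloor\log\log n\rfloor$ and $\log^2n\le N\le\poly\log n$. Then $N^{1/\lambda}=O(1)$, so the construction takes $\poly\log\log n$ rounds. If the trees take turns on each edge, the same time suffices to broadcast or add up $O(\log n)$-bit messages in all trees.

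\subsection{Efficient Post-shattering in CONGEST (details)}

\begin{proof}[Proof of Lemma~\ref{lem:completion} in \CONGEST]
Let $U$ be the set of nodes within distance $3\nu$ of the host of a live event. It is found by $3\nu$ rounds of flooding.

\medskip\noindent\textbf{Small components.}
Let $\Gamma$ join events whose hosts are within distance $6\nu+1$. Its degrees are at most $D=2l\Delta^{6\nu+1}$, so Lemma~\ref{lem:shatter} applies by (C). Along any path of $G[U]$, pick for each node a live event hosted within distance $3\nu$. Consecutive picks are equal or adjacent in $\Gamma$. Thus the live events hosted in one component of $G[U]$ lie in one component of $\Gamma[\Bpost]$. So w.h.p.\ every component of $G[U]$ hosts at most $M$ live events and has at most $2\Delta^{3\nu}M=\poly\log n$ nodes. We assume this from now on.

\medskip\noindent\textbf{Clusters and short IDs.}
Apply Theorem~\ref{thm:nd} with $r=4\nu$ to all components of $G[U]$. Each cluster numbers the events and variables it hosts, by counting up its tree and handing intervals back down. The pair (color, number) is an ID of $O(\log\log n)$ bits. If two hosts of live events or of their variables are joined by a path of length at most $4\nu$ in $G$, that path lies in $U$. So these IDs are unique within distance $4\nu$ among the live events and their variables. One aggregation informs those variables, and we can then run Evaluate on the live events.

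For a cluster $C$, let $\cB_C$ be the set of live events hosted within distance $\nu$ of $C$ in $G[U]$. It contains every live event with a variable in $C$. These sets are disjoint for clusters of the same color.

\medskip\noindent\textbf{Weights.}
For a live event $\cE$ and an extension $\psi$ of $\rho$, define\footnote{If $\Pr(\cE\mid\rho)=0$, then almost surely $\Pr(\cE\mid\psi)=0$ for each of the finitely many $\psi$ that can be assembled from the algorithm's samples. Such an event ends up avoided, and we read $0/0$ as $0$.}
\[
w_\cE(\psi)=1+\frac{\Pr(\cE\mid\psi)}{\Pr(\cE\mid\rho)}
\qquad\text{and}\qquad
W_C(\psi)=\sum_{\cE\in\cB_C}w_\cE(\psi).
\]
Let $T=2M\log^2n=O(d^3\log^3n)$. By (C), we have $T\le1/p$.

Evaluate with $\alpha=2^s-1$ tests whether $w_\cE(\psi)\le2^s$. We run it for $s=1,\dots,\lceil\log T\rceil$. The \emph{rounded weight} $\widehat w_\cE(\psi)$ is the least $2^s$ that passes, or $\infty$ if none does. Since $w_\cE\ge1$,
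\begin{equation}\label{eq:round}
w_\cE(\psi)\le\widehat w_\cE(\psi),
\qquad\text{and}\qquad
\widehat w_\cE(\psi)\le2w_\cE(\psi)\ \text{ whenever } w_\cE(\psi)\le T.
\end{equation}

\begin{tcolorbox}
\textbf{Algorithm.} Start from $\phi_0=\rho$, and let $k=\Theta(\log n)$. For $i=1,\dots,\lambda$:
\begin{enumerate}
\item Every unset variable in a cluster of color $i$ draws $k$ independent samples. Let $\psi_j$ extend $\phi_{i-1}$ by the $j$-th samples.
\item Every cluster $C$ of color $i$ picks an index $j(C)$ that minimizes the \emph{score} $\sum_{\cE\in\cB_C}\widehat w_\cE(\psi_j)$, and sets its variables as in $\psi_{j(C)}$. Call the result $\phi_i$.
\end{enumerate}
Finally, give arbitrary values to the unset variables outside $U$.
\end{tcolorbox}

\noindent\textbf{Correctness.}
Fix $\phi_{i-1}$ and a cluster $C$ of color $i$. Sampling variables preserves conditional probabilities in expectation, so $\mathbb E[W_C(\psi_j)]=W_C(\phi_{i-1})$. Call $j$ \emph{good} for $C$ if $W_C(\psi_j)\le2W_C(\phi_{i-1})$. By Markov's inequality, each index is good with probability at least $1/2$, independently of the others. There are at most $n$ clusters in total, so with probability at least $1-n2^{-k}$ every cluster has a good index. We assume this too.

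We show by induction that, under $\phi_i$, the live events of each component of $G[U]$ have total weight at most $2M4^i$. This holds for $i=0$, since $w_\cE(\rho)\le2$. Let $C$ have color $i\ge1$, and let $j$ be good for $C$. By induction, $W_C(\psi_j)\le M4^i\le T$. So \eqref{eq:round} and the choice of $j(C)$ give
\[
W_C(\psi_{j(C)})
\le\sum_{\cE\in\cB_C}\widehat w_\cE(\psi_{j(C)})
\le\sum_{\cE\in\cB_C}\widehat w_\cE(\psi_j)
\le2W_C(\psi_j)
\le4W_C(\phi_{i-1}).
\]
The left side equals $W_C(\phi_i)$, because no event of $\cB_C$ has a variable in another cluster of color $i$. A live event outside all the sets $\cB_C$ of color $i$ keeps its weight. As these sets are disjoint, the total weight of a component grows by at most a factor $4$. This completes the induction.

Under $\phi_\lambda$, every live event has all its variables set and has weight at most $2M4^\lambda\le T\le1/p$. By (R3), a live event that holds would have weight at least $1+1/p$. So all live events are avoided, and by (R3) so are the others.

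\medskip\noindent\textbf{Runtime.}
Each of the $\lambda$ phases calls Evaluate $\lceil\log T\rceil=O(\log\log n)$ times, on all $k$ candidates at once. A partial score is an integer of size at most $2MT$, or $\infty$. Hence a vector of $k$ partial scores fits in $O(\log\log n)$ messages. We add these vectors first along a breadth-first forest of depth $\nu$ grown from $C$ in $G[U]$, and then along the Steiner tree of $C$. The forests of clusters of one color are disjoint. Finally, the root broadcasts $j(C)$. The total is $\poly\log\log n$ rounds.
\end{proof}

\appendix
\section{Supplementary Results}

\subsection*{Deterministic LLL in LOCAL}

The following derandomization of the Moser--Tardos algorithm is used only in the \LOCAL half of Lemma~\ref{lem:completion}.

\begin{theorem}[{\cite{RG20}; see also \cite[Theorem 3]{FHJM26}}]\label{thm:det}
Fix $\varepsilon>0$. Consider an LLL with at most $N$ events that satisfies $(1+\varepsilon)\,ep(d+1)<1$, and whose events have unique IDs from a space of size $s$. It can be solved deterministically in $O(\log^*s)+\poly\log N$ rounds of \LOCAL on its dependency graph.
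\end{theorem}

\end{document}
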